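# Morita's formula for the Assouad–Nagata dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\dim_N(X\times\mathbf R)=\dim_NX+1$ for every metric space $X$, where $\dim_N$ is the Assouad–Nagata dimension. We prove the same formula for the asymptotic Assouad–Nagata dimension, and its analog with $[0,1]$ for the capacity dimension. The proof uses obstruction theory with bounded integral cochains. It also shows exactly how much control is needed for Gromov's asymptotic dimension. If $\operatorname{asdim}(X\times\mathbf R)=\operatorname{asdim}X=n\ge2$, then every $n$-dimensional control function of $X\times\mathbf R$ grows at least like $r^n$. For every $n\ge 2$ this rate is attained by a space of bounded geometry.

## §0 Introduction

The Assouad–Nagata dimension [As] is the version of covering dimension in which the mesh of a cover must be bounded by a linear function of its Lebesgue number. It governs the extension of Lipschitz maps and embeddings into products of trees [LS], [BDHM]. Imposing the linear bound on all scales, on large scales, or on small scales gives three invariants: the Assouad–Nagata dimension $\dim_N$, its asymptotic version $\operatorname{asdim}_{AN}$, and Buyalo's capacity dimension $\operatorname{cdim}$ [Bu].

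A basic test for a dimension theory is Morita's formula $\dim(X\times\mathbf R)=\dim X+1$ [Mo]. The inequality $\le$ is elementary, while the opposite one is of cohomological nature. Dranishnikov showed that the formula fails for the asymptotic dimension [Dr]. Dranishnikov and Smith proved it for $\operatorname{asdim}_{AN}$ when $X$ is proper, connected and cocompact, a case which covers finitely generated groups [DS]. They identified $\operatorname{asdim}_{AN}X$ with the dimension of the sublinear Higson corona and then used the classical theory. For general metric spaces the problem has, to our knowledge, remained open for all three linearly controlled dimensions.

We prove all three formulas with no assumptions on $X$ (Theorem 3.2). As a consequence, the Assouad–Nagata dimension is additive for the product of an arbitrary space and a Carnot group (Corollary 3.4). We do not obtain a formula for general products.

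The main idea comes from [Dr]: the obstruction to lowering the dimension with metric control is an integral cocycle, and what matters is whether it has a *bounded* primitive. In [Dr] a large primitive on $X$ is spread along a long interval, which gives a bounded primitive on $X\times\mathbf R$. We argue in the opposite direction. From a cover of $X\times\mathbf R$ we build a primitive on $X$ by summing along an interval, and we estimate it in terms of the mesh of the cover (§2). The estimate is made first for real cochains and then transferred to integral ones by rounding, a device familiar in quantitative topology (compare [CDMW]).

This estimate has room to spare. In dimension $n\ge 2$ it gives Morita's formula for the asymptotic dimension whenever the mesh is $o(r^n)$ (§4). In §5 we show that the exponent $n$ cannot be improved. That construction is a quantitative, higher-dimensional variant of the one in [Dr, §§5–6].

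## §1 Preliminaries

**Covers and dimensions.** All spaces are nonempty, and products carry the maximum metric.

DEFINITION. *An $(m,r,L)$-cover of a metric space is a family of nonempty subsets of diameter $\le L$ such that every point lies in at most $m+1$ members and every closed ball of radius $r$ lies in some member.*

Such a cover restricts to a cover of the same kind on every subspace.

A function $f$ is an *$m$-dimensional control function* for $X$ if $X$ has an $(m,r,f(r))$-cover for every $r\ge1$. The inequality $\operatorname{asdim}X\le m$ means that such a function exists. The inequality $\dim_NX\le m$ means that for some $C$ there are $(m,r,Cr)$-covers for all $r>0$. Requiring this only for all large $r$ defines $\operatorname{asdim}_{AN}$, and requiring it only for all small $r$ defines $\operatorname{cdim}$.

Each of these three dimensions is subadditive: the dimension of a product is at most the sum of the dimensions of the factors. See [LS], [BDLM] and [BS], respectively.

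**Projections to nerves.** We realize the nerve $N(\mathcal U)$ of a cover in $\ell_1(\mathcal U)$. The *carrier* of a point is the smallest simplex containing it.

**Lemma 1.1.** *For every $(m,r,L)$-cover $\mathcal U$ of $X$ there is a $\kappa/r$-Lipschitz map $p:X\to N(\mathcal U)$, where $\kappa=8(m+1)$, such that every vertex of the carrier of $p(x)$ contains the closed $r/2$-ball about $x$. In particular, a set of diameter $\le r/2$ is mapped into one simplex.*

*Proof.* Put
$$\psi_U(x)=\max\{0,\ \min\{r,d(x,X\setminus U)\}-r/2\}.$$
The map $\psi=(\psi_U)$ is $2(m+1)$-Lipschitz and $\|\psi\|_1\ge r/2$. Take $p=\psi/\|\psi\|_1$. ∎

**Cochains on a given scale.** A *$k$-cochain on scale $s$* is a function on the ordered tuples $(x_0,\dots,x_k)$ of diameter $\le s$ in $X$. We use the usual coboundary $\delta$ and the supremum norm $\|\cdot\|$. The *support* of a cochain is the set of points that occur in some tuple on which it is nonzero. Cochains are alternating only when we say so.

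For two maps $u,v$ with a common domain, the prism operator
$$P(u,v)(x_0,\dots,x_k)=\sum_{i=0}^k(-1)^i(ux_0,\dots,ux_i,vx_i,\dots,vx_k)$$
satisfies $\partial P+P\partial=v_\#-u_\#$.

**Hopf's theorem with bounds.** The next lemma is a form of [Dr, Proposition 3.4]. For an oriented $m$-cell $\Delta$ we denote by $1_\Delta$ the cellular cochain equal to $1$ on $\Delta$ and to $0$ on all other cells.

**Lemma 1.2.** *Let $m\ge2$. Let $N$ be a simplicial (or cubical) complex of dimension $\le m$ and let $\Delta$ be the $m$-simplex (or $m$-cube). Suppose that $q:N\to\Delta$ maps every cell affinely onto a face of $\Delta$, taking vertices to vertices. Suppose also that $q^*1_\Delta=\delta\gamma$ for an integral cellular cochain $\gamma$ with $\|\gamma\|\le b$.*

*Then there is a map $g:N\to\partial\Delta$ which is $\Lambda$-Lipschitz on each cell, where $\Lambda\ge 1$ depends only on $m$ and $b$. It agrees with $q$ on the $(m-2)$-skeleton and on every $(m-1)$-cell on which $\gamma$ vanishes.*

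*Proof.* On an $(m-1)$-cell $\tau$ choose a PL map $g:\tau\to\partial\Delta$ which equals $q$ on $\partial\tau$ and whose difference class with $q|_\tau$ in $\pi_{m-1}(\partial\Delta)=\mathbf Z$ is $-\gamma(\tau)$. If $\gamma(\tau)=0$, take $g=q$.

On the boundary of an $m$-cell $\sigma$ the degree of $g$ is $q^*1_\Delta(\sigma)-\delta\gamma(\sigma)=0$. Hence $g$ has a PL extension to $\sigma$.

Once the cells are identified with standard ones, only finitely many extension problems occur for given $m$ and $b$. We solve each of them once and for all. ∎

## §2 Bounded primitives

**Proposition 2.1.** *For every $m\ge1$ there is a constant $b_m$ with the following property. Let $0<2s\le r\le L$, and suppose that $X\times[0,2L]$ has an $(m,r,L)$-cover. Let $c$ be an alternating integral $m$-cocycle of $X$ on scale $3L$ with $\|c\|\le1$. Then on scale $s$ we have $c=\delta\gamma$, where $\gamma$ is integral,*
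$$\|\gamma\|\le b_m\Bigl(1+\frac{Ls^{m-1}}{r^m}\Bigr),$$
*and $\gamma$ vanishes on every tuple all of whose points are at distance $>L$ from the support of $c$.*

*Proof.* Let $\mathcal W$ be the given cover, $N$ its nerve, and $p$ the map from Lemma 1.1. Choose a point $(x_W,t_W)$ in each $W\in\mathcal W$.

*A cocycle on the nerve.* For vertices $W_0,\dots,W_m$ of a simplex of $N$ put
$$\theta(W_0,\dots,W_m)=c(x_{W_0},\dots,x_{W_m})$$
if every $W_i$ meets $X\times\{2L\}$, and put $\theta(W_0,\dots,W_m)=0$ otherwise. This cochain is alternating. It is a cocycle because $\dim N\le m$.

Extend $\theta$ multilinearly to tuples $(\xi_0,\dots,\xi_m)$ of points lying in a common simplex of $N$. Barycentric coordinates sum to $1$, so the extension is again a cocycle, and $\|\theta\|\le1$. Since the extension is alternating, we may replace $\xi_i$ by $\xi_i-\xi_{i-1}$ for $i\geq 1$. This gives
$$|\theta(\xi_0,\dots,\xi_m)|\le\prod_{i=1}^m\|\xi_i-\xi_{i-1}\|_1.\tag{1}$$

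*An integral cochain and a real one.* Put $k=\lceil4L/r\rceil\le5L/r$ and $t_j=2Lj/k$ for $0\le j\le k$. Let $p_j(x)=p(x,t_j)$, and let $a_j(x)$ be a vertex of the carrier of $p_j(x)$.

If $\sigma$ is a tuple of diameter $\le s$, then $\sigma\times\{t_{j-1},t_j\}$ has diameter $\le r/2$. Hence the carriers of the points $p_{j-1}(x)$ and $p_j(x)$, $x\in\sigma$, span a simplex $E_j(\sigma)$. So we can define $(m-1)$-cochains on scale $s$ by
$$z=\sum_{j=1}^k\theta\circ P(a_{j-1},a_j),$$
$$y=\theta\circ P(a_0,p_0)+\sum_{j=1}^k\theta\circ P(p_{j-1},p_j)-\theta\circ P(a_k,p_k).$$

The cochain $z$ is integral, and $\delta z=a_k^*\theta-a_0^*\theta$. No member of $\mathcal W$ meets both ends of $X\times[0,2L]$, so $a_0^*\theta=0$. Also $a_k^*\theta=h^*c$, where $h(x)=x_{a_k(x)}$ is within distance $L$ of $x$. Thus
$$\delta z=h^*c.\tag{2}$$

Each of the $m$ terms of $P(p_{j-1},p_j)(x_0,\dots,x_{m-1})$ has $m-1$ consecutive differences of norm $\le\kappa s/r$ and one of norm $\le2$. By (1),
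$$\|y\|\le2m+2mk\,(\kappa s/r)^{m-1}.\tag{3}$$

*Comparison of $z$ and $y$.* The operator
$$D_j=P(a_{j-1},a_j)-P(a_{j-1},p_{j-1})-P(p_{j-1},p_j)+P(a_j,p_j)$$
satisfies $\partial D_j+D_j\partial=0$. The chain $D_j\sigma$ consists of tuples of points of $E_j(\sigma)$. The complex of all such tuples is acyclic, and $E_j(\sigma')\subset E_j(\sigma)$ when $\sigma'$ is a face of $\sigma$.

By induction on the dimension we therefore find an operator $Q_j$ of degree $2$, with $Q_j\sigma$ carried by $E_j(\sigma)$, such that $D_j=\partial Q_j-Q_j\partial$. Applying $\theta$ and summing over $j$ gives
$$z-y=\delta w,\qquad w=-\sum_j\theta\circ Q_j.$$
Here $w$ is a real $(m-2)$-cochain, and $w=0$ if $m=1$. No bound on $w$ is needed.

*Rounding.* Let $\lfloor w\rfloor$ be the integral part of $w$, and put
$$\gamma=z-\delta\lfloor w\rfloor-c\circ P(\mathrm{id},h).$$
The prisms in the last term have diameter $\le s+2L\le3L$. So its coboundary is $h^*c-c$, and (2) gives $\delta\gamma=c$. On the other hand,
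$$\gamma=y+\delta(w-\lfloor w\rfloor)-c\circ P(\mathrm{id},h).$$
Each of the last two terms has norm $\le m$. The required bound now follows from (3).

Finally, suppose that all points of $\sigma$ are at distance $>L$ from the support of $c$. If $W$ is a vertex of some $E_j(\sigma)$, then $x_W$ is within distance $L$ of a point of $\sigma$, so it is not in the support. Hence $\theta$ vanishes on every $E_j(\sigma)$. It follows that $z(\sigma)=0$ and that $w$ vanishes on the faces of $\sigma$. The term $c\circ P(\mathrm{id},h)$ also vanishes on $\sigma$. Thus $\gamma(\sigma)=0$. ∎

## §3 Morita's formula

**Proposition 3.1.** *For all $m\ge1$ and $A>0$ there is a constant $\Lambda=\Lambda(m,A)$ with the following property. Let $0<2s\le r\le L$ and $Ls^{m-1}\le Ar^m$. Suppose that*

1. *$X\times[0,2L]$ has an $(m,r,L)$-cover;*
2. *$X$ has an $(m,5L,D)$-cover $\mathcal U$;*
3. *$X$ has an $(m,t,s/2)$-cover $\mathcal V$.*

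*Then $X$ has an $(m-1,\,t/\Lambda,\,D+s)$-cover.*

*Proof.* Let $K=N(\mathcal U)$ and $N=N(\mathcal V)$. For $x\in X$ choose $\mu(x)\in\mathcal U$ containing the closed $5L$-ball about $x$. The map $\mu$ takes tuples of diameter $\le5L$ to simplices of $K$.

For an oriented $m$-simplex $\Delta$ of $K$, let $O_\Delta\subset X$ be the intersection of its vertices. A point of $O_\Delta$ belongs to no other member of $\mathcal U$, so the sets $O_\Delta$ are pairwise disjoint.

Consider $c_\Delta=\mu^*1_\Delta$ as a cocycle on scale $3L$. By the choice of $\mu$, the closed $2L$-ball about any point of its support lies in $O_\Delta$. Let $\gamma_\Delta$ be its primitive on scale $s$ given by Proposition 2.1. Then $\|\gamma_\Delta\|\le b=b_m(1+A)$.

Choose a point $x_V$ in each $V\in\mathcal V$. For every simplex of $N$ the corresponding points form a set of diameter $\le s$. Hence $q(V)=\mu(x_V)$ defines a simplicial map $q:N\to K$. Order the vertices of $N$ and evaluate $\gamma_\Delta$ on increasing tuples. This turns $\gamma_\Delta$ into a simplicial cochain on $N$ with $\delta\gamma_\Delta=q^*1_\Delta$.

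Let $N_\Delta$ be the full subcomplex spanned by the vertices $V$ with $x_V\in O_\Delta$. These subcomplexes are pairwise disjoint, and $q(N_\Delta)\subset\Delta$. Since $L+s<2L$, the statement about supports in Proposition 2.1 gives:

$(*)$ *If a simplex $\sigma$ of $N$ is mapped onto $\Delta$, or has a face on which $\gamma_\Delta\ne0$, then $\sigma\subset N_\Delta$.*

We now define a map $g:N\to K^{(m-1)}$.

Suppose that $m\ge2$. On each $N_\Delta$ let $g:N_\Delta\to\partial\Delta$ be given by Lemma 1.2. On all remaining simplices put $g=q$. By $(*)$ these definitions agree on common faces, and the image lies in $K^{(m-1)}$. The map $g$ is $\Lambda_0$-Lipschitz on each simplex, where $\Lambda_0\ge 1$ depends only on $m$ and $b$.

Suppose that $m=1$, and let $\Delta=[U_0,U_1]$. Let $\chi$ be the indicator function of $q^{-1}(U_1)$ on the vertices of $N_\Delta$. Then $\chi-\gamma_\Delta$ is constant on each component of $N_\Delta$. Send the component to $U_1$ if this constant is positive, and to $U_0$ otherwise. Elsewhere put $g=q$. We have $g=q$ at every vertex where $\gamma_\Delta=0$, so by $(*)$ the map $g$ is well defined and constant on each simplex. Take $\Lambda_0=1$.

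Let $p:X\to N$ be the map from Lemma 1.1, and write $gp=(h_U)_{U\in\mathcal U}$. Consider the nonempty sets among $U'=\{h_U>0\}$.

Every point $x$ lies in at most $m$ of them, and $h_U(x)\ge1/m$ for some $U$. If $d(x,x')\le t/2$, then $p(x)$ and $p(x')$ lie in a common simplex, and so
$$|h_U(x)-h_U(x')|\le\Lambda_0\kappa\, d(x,x')/t.$$
Therefore this $U'$ contains the closed ball of radius $t/\Lambda$ about $x$, where $\Lambda=2m\kappa\Lambda_0$.

It remains to bound the mesh. Let $x\in U'$. If the carrier of $p(x)$ lies in some $N_\Delta$, then $U$ is a vertex of $\Delta$. Otherwise $U=q(V)$ for a vertex $V$ of the carrier. In both cases there is $V\in\mathcal V$ with $x\in V$ and $x_V\in U$. Hence $d(x,U)\le s/2$, and $\operatorname{diam}U'\le D+s$. ∎

**Theorem 3.2.** *For every metric space $X$,*
$$\dim_N(X\times\mathbf R)=\dim_NX+1,$$
$$\operatorname{asdim}_{AN}(X\times\mathbf R)=\operatorname{asdim}_{AN}X+1,$$
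$$\operatorname{cdim}(X\times[0,1])=\operatorname{cdim}X+1.$$

*Proof.* The inequalities $\le$ follow from subadditivity.

Suppose that $\dim_N(X\times\mathbf R)=n<\infty$. Since the product contains a line, $n\ge1$. Choose $C\ge1$ such that $X\times\mathbf R$, and hence each of its subspaces, has $(n,r,Cr)$-covers for all $r$. Apply Proposition 3.1 with
$$m=n,\quad L=Cr,\quad s=r/2,\quad A=C,\quad D=5C^2r,\quad t=r/4C.$$
We obtain an $\bigl(n-1,\ r/(4C\Lambda),\ (5C^2+1)r\bigr)$-cover of $X$, and $\Lambda$ does not depend on $r$. Thus $\dim_NX\le n-1$.

The argument uses only the scales $r/4C$, $r$ and $5Cr$, and only the subspace $X\times[0,2Cr]$. Taking $r$ large proves the second formula. Taking $r$ small proves the third. ∎

**Other factors.** For a family $\mathcal Z$ of metric spaces, write $\operatorname{udim}\mathcal Z\le m$ if for every $\varepsilon>0$ there is $\eta>0$ such that all members of $\mathcal Z$ have $(m,\eta,\varepsilon)$-covers. Directly from the definitions,
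$$\dim_NX=\operatorname{udim}\{(X,d/r)\mid r>0\}.$$
We write $\mathcal Z\times J$ for the family $\{Z\times J\mid Z\in\mathcal Z\}$.

**Proposition 3.3.** *If a metric space $J$ is homeomorphic to $[0,1]^k$, then $\operatorname{udim}(\mathcal Z\times J)\ge\operatorname{udim}\mathcal Z+k$.*

*Proof.* Since $J$ is compact, it is uniformly homeomorphic to the standard cube. By induction it suffices to treat $J=[0,1]$.

Let $\operatorname{udim}(\mathcal Z\times[0,1])=m<\infty$. Then $m\ge1$. Given $\varepsilon$, make the following choices in order, uniformly in $Z\in\mathcal Z$:

- $L\le\min\{1/2,\varepsilon\}$ such that $Z$ has an $(m,5L,\varepsilon/2)$-cover;
- $r\le L$ such that $Z\times[0,1]$ has an $(m,r,L)$-cover;
- $t$ such that $Z$ has an $(m,t,r/4)$-cover.

Proposition 3.1 with $s=r/2$ and $A=L/r$ gives an $(m-1,t/\Lambda,\varepsilon)$-cover of every $Z$. ∎

**Corollary 3.4.** *Suppose that $Y$ contains a topological $k$-cube and admits a bijective similarity with ratio $\lambda>1$. Then $\dim_N(X\times Y)\ge\dim_NX+k$ for every metric space $X$. In particular,*
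$$\dim_N(X\times G)=\dim_NX+\dim G$$
*for every Carnot group $G$ with a Carnot–Carathéodory metric.*

*Proof.* Let $J\subset Y$ be the cube. For every $r>0$ the space $(Y,d/r)$ contains a $\lambda$-bi-Lipschitz copy of $J$, namely its image under a suitable power of the similarity. Hence
$$\dim_N(X\times Y)\ge\operatorname{udim}\{(X,d/r)\times J\mid r>0\},$$
and Proposition 3.3 applies. For Carnot groups the opposite inequality follows from subadditivity and the equality $\dim_NG=\dim G$, proved in [LR]. ∎

## §4 Morita's formula under nonlinear control

The factor $s^{m-1}$ in Proposition 2.1 was not used in §3. It allows us to compensate for a large mesh by passing to a smaller scale.

**Theorem 4.1.** *Let $\operatorname{asdim}X=n\ge2$, and let $f$ be an $n$-dimensional control function for $X\times\mathbf R$. Then*
$$\liminf_{r\to\infty}\frac{f(r)}{r^n}>0.$$

*Proof.* Suppose that $f(r_i)/r_i^n\to0$ for some $r_i\to\infty$. Put $L_i=f(r_i)$, so that $L_i\ge r_i$, and put
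$$s_i=\min\bigl\{r_i/2,\ (r_i^n/L_i)^{1/(n-1)}\bigr\}.$$
Then $s_i\to\infty$ and $L_is_i^{n-1}\le r_i^n$.

Given $t\ge1$, choose $i$ with $s_i/2\ge f(t)$. Proposition 3.1 applies with $A=1$ and $D=f(5L_i)$. It gives an $(n-1,\,t/\Lambda,\,D+s_i)$-cover of $X$, where $\Lambda=\Lambda(n,1)$ does not depend on $t$. Hence $\operatorname{asdim}X\le n-1$, a contradiction. ∎

## §5 An example with optimal control

The idea is as follows. Make a hole in an $n$-cube, and attach to the hole a telescope in which a sphere of bounded size is homologous to $T$ times the boundary of the cube. The resulting complex retracts onto that boundary. However, every retraction has degree $\pm T$ on the small sphere, so its Lipschitz constant is at least of order $T^{1/(n-1)}$. After multiplication by an interval of length $T$, this cost disappears. We insert such blocks on every scale $r$, with $T$ comparable to $r^{n-1}$.

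Fix $n\ge2$. All cubes are unit cubes with the $\ell_\infty$-metric, and cubical complexes carry the induced path metric. We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ depending only on $n$.

**The blocks.** Let $\Sigma=\partial[1,3]^n$, divided into unit cubes. This complex is the cubical subdivision of the boundary of the $n$-dimensional cross-polytope.

Triangulate the mapping cylinder of a PL map of degree $2$ between $(n-1)$-spheres, adding collars so that both ends are boundaries of cross-polytopes. Pass to the cubical subdivision. We get a finite $n$-dimensional cubical complex $B$ with disjoint copies $S,S'$ of $\Sigma$, such that $B$ deformation retracts to $S'$ and $[S]=2[S']$.

Let $H$ be obtained from $[0,7]^n\setminus(1,3)^n$ by attaching a collar $\Sigma\times[0,1]$ along $\Sigma\times\{0\}$. For $i\ge1$ let $T_i=2^{k_i}$ be the least power of $2$ with
$$T_i\ge7^{i(n-1)}.$$
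The block $M_i$ is the union of $H$ and copies $B_1,\dots,B_{k_i}$ of $B$. The sphere $S'$ of $B_1$ is glued to $\Sigma\times\{1\}$, and the sphere $S'$ of $B_{j+1}$ is glued to the sphere $S$ of $B_j$.

Let $S_i$ be the sphere $S$ of the last copy, and put $\partial M_i=\partial[0,7]^n$. Let $e=1_E$, where $E=[3,4]^n$.

**Proposition 5.1.** *The blocks have the following properties.*

1. *Their vertex degrees are uniformly bounded, and the $1$-skeleton of $M_i$ has diameter $\lesssim i$.*
2. *$[S_i]=\pm T_i[\partial M_i]$ in $H_{n-1}(M_i)$.*
3. *There is a map $\varphi:M_i\to[0,1]^n$ which is $1/7$-Lipschitz on each cube and equals $x\mapsto x/7$ on $[0,7]^n\setminus(1,3)^n$.*
4. *There is an integral cellular cochain $z$ on $M_i$ with $\delta z=e$, $z|_{\partial M_i}=0$ and $\|z\|\lesssim T_i$.*

*Proof.* Statements (1) and (2) follow from the construction.

For (3), send a point $(x,u)$ of the collar to the point obtained by truncating each coordinate of $x$ to the interval $[1+u,3-u]$ and dividing by $7$. This map is constant on $\Sigma\times\{1\}$. Extend it as a constant over the complexes $B_j$.

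For (4), let $\chi$ be the indicator cochain of one oriented $(n-1)$-cube of $\Sigma$. The complex $H$ is homeomorphic to $S^{n-1}\times[0,1]$. Regard $\chi$ as a cochain on $\Sigma\times\{1\}$, extended by zero. Then both $e$ and $\delta\chi$ generate $H^n(H,\partial H)=\mathbf Z$. Hence, for a suitable sign of $\chi$, there is a cochain $z_H$ on $H$ with $\delta z_H=e$ which equals $0$ on $\partial M_i$ and $\chi$ on $\Sigma\times\{1\}$.

There is also an integral cocycle $\alpha$ on $B$ equal to $\chi$ on $S'$ and to $2\chi$ on $S$. Indeed, take a generator of $H^{n-1}(B)$ and correct its restrictions to the disjoint subcomplexes $S$ and $S'$ by coboundaries. Put $z=z_H$ on $H$ and $z=2^{j-1}\alpha$ on $B_j$. ∎

Let $\rho:[0,7]\to[0,1]$ be the function $\rho(x)=\min\{1,\max\{0,x-3\}\}$. Define $q:M_i\to[0,1]^n$ by applying $\rho$ to each coordinate on $[0,7]^n\setminus(1,3)^n$ and sending the rest of $M_i$ to the origin. Only the cube $E$ is mapped onto $[0,1]^n$.

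Write $T=T_i$, and define $\tau:[0,T]\to[0,1]$ by $\tau(t)=\max\{0,t-T+1\}$. The next statement is a quantitative version of [Dr, Proposition 5.2].

**Proposition 5.2.** *There is a map $F:M_i\times[0,T]\to\partial[0,1]^{n+1}$ with Lipschitz constant $\lesssim1$ on each cube which agrees with $q\times\tau$ on $(\partial M_i\times[0,T])\cup(M_i\times\{0,T\})$.*

*Proof.* Let $z$ be as in Proposition 5.1(4), and put $z_t=\lfloor tz/T\rfloor$ for $t=0,\dots,T$. Then $z_0=0$, $z_T=z$ and $\|z_t-z_{t-1}\|\lesssim1$. Also $\|\delta z_t\|\lesssim1$, since $\delta z_t$ differs from $(t/T)e$ by at most $2n$.

Let $I_t=[t-1,t]$. We orient product cells with the interval as the first factor. For $n$-cubes $\sigma$ and $(n-1)$-cubes $\omega$ of $M_i$ put
$$\beta(\{t\}\times\sigma)=-\delta z_t(\sigma)\ \ \text{for }t<T,\qquad\beta(\{T\}\times\sigma)=0,$$
$$\beta(I_t\times\omega)=-(z_t-z_{t-1})(\omega).$$
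Then
$$\delta\beta(I_t\times\sigma)=\beta(\{t\}\times\sigma)-\beta(\{t-1\}\times\sigma)+(\delta z_t-\delta z_{t-1})(\sigma).$$
This equals $0$ for $t<T$ and $e(\sigma)$ for $t=T$. So $\delta\beta$ is the pull-back under $q\times\tau$ of the top-dimensional cochain of $[0,1]^{n+1}$.

Moreover, $\|\beta\|\lesssim1$, and $\beta$ vanishes on the indicated subcomplex. Apply Lemma 1.2 with $m=n+1$. ∎

**The space.** For an $n$-dimensional cubical complex $K$, define $R_i(K)$ as follows. Identify each $n$-cube with $[0,1]^n$. Subdivide every cube by dividing its edges into $7$ parts, and give the new cubes unit size. Then replace each subdivided $n$-cube by a copy of $M_i$ with the same boundary.

The maps $\varphi$ combine to a $1/7$-Lipschitz map $\varphi:R_i(K)\to K$. Since $\rho(7-x)=1-\rho(x)$, the maps $q$ also combine to a map $q:R_i(K)\to K$.

Put $Y_k^k=[0,1]^n$ and $Y_k^{i-1}=R_i(Y_k^i)$ for $i=k,\dots,1$. Identify $Y_k^k$ with the corner cube $[0,1]^n$ of $Y_{k+1}^k=M_{k+1}$, keeping its coordinates. Making the same choices on common cubes, we get inclusions $Y_k^i\subset Y_{k+1}^i$. Let
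$$Y^i=\bigcup_{k\ge i}Y_k^i,\qquad X=Y^0.$$
Then $Y^{i-1}=R_i(Y^i)$ for all $i\ge1$. A replacement only subdivides a neighborhood of the $(n-1)$-skeleton. By Proposition 5.1(1), it follows that $X$ has bounded vertex degrees.

For a cube $Q$ of $Y^i$, let $X(Q)\subset X$ be the subcomplex into which $Q$ is transformed. If $\dim Q<n$, this is an ordinary cube with side $7^i$. Let $d_i$ be the supremum of the diameters of the sets $X(Q)$, $Q\subset Y^i$. Proposition 5.1(1) gives $d_i\le2d_{i-1}+Ci\,7^{i-1}$ with $C=C(n)$, and hence
$$d_i\lesssim i\,7^i.\tag{4}$$

**Theorem 5.3.** *The space $X$ is a proper geodesic space of bounded geometry with*
$$\operatorname{asdim}X=\operatorname{asdim}(X\times\mathbf R)=n,$$
*and $X\times\mathbf R$ has an $n$-dimensional control function of the form $Cr^n$.*

*Proof.* First we construct covers of $X\times\mathbf R$. Fix $i\ge1$ and let $T=T_i$. Extend $\tau$ to $\mathbf R$ by the rule $\tau(t+T)=\tau(t)+1$.

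For every $n$-cube $Q$ of $Y^i$ and every $j\in\mathbf Z$, use Proposition 5.2 on $R_i(Q)\times[jT,(j+1)T]$. Over the cubes of smaller dimension use $q\times\tau$. This defines a map $F$ from $Y^{i-1}\times\mathbf R$ to the $n$-skeleton of $Y^i\times\mathbf R$.

Let $\Phi:X\to Y^{i-1}$ be the composition of the maps $\varphi$, and put
$$G(x,t)=F(\Phi(x),7^{1-i}t).$$
Then $G$ has Lipschitz constant $\lesssim7^{-i}$. It takes $X(Q)\times[7^{i-1}jT,\,7^{i-1}(j+1)T]$ into $Q\times[j,j+1]$ for every cube $Q$ of $Y^i$.

For a cell $\sigma$ of $Y^i\times\mathbf R$, let $b_\sigma$ be the barycentric coordinate of its center in the barycentric subdivision. Consider the nonempty sets $U_\sigma=\{b_\sigma\circ G>0\}$.

The image of $G$ lies in the $n$-skeleton, so at each point at most $n+1$ of the functions $b_\sigma\circ G$ are positive. One of them is at least $1/(n+1)$, and all of them have Lipschitz constant $\lesssim7^{-i}$. So every ball of radius $c\,7^i$ lies in some $U_\sigma$, where $c=c(n)>0$.

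The set $U_\sigma$ lies in the union of the sets $X(Q)\times[7^{i-1}jT,\,7^{i-1}(j+1)T]$ taken over the cells $Q\times[j,j+1]$ that contain $\sigma$. These sets have a common point. By (4),
$$\operatorname{diam}U_\sigma\lesssim i\,7^i+7^iT_i\lesssim7^{in}.$$
Given $r\ge1$, take the least $i\geq 1$ with $c\,7^i\ge r$. We get an $(n,r,Cr^n)$-cover of $X\times\mathbf R$.

It remains to show that $\operatorname{asdim}X\ge n$. Suppose that $X$ has an $(n-1,r,L)$-cover $\mathcal U$. We prove that $r\lesssim1$.

Put $X_k=Y_k^0$. The maps $7^k\varphi^k:X_k\to[0,7^k]^n$ are compatible with the inclusions, so they define a $1$-Lipschitz map $\pi:X\to\mathbf R^n$. It identifies the boundary $\partial X_k$, which is the subdivided boundary of $Y_k^k$, with $\partial[0,7^k]^n$.

Choose $k$ with $7^k>2L$, and choose a point $x_U$ in each $U\in\mathcal U$. Let $v(U)$ be the vertex of $[-1,1]^n$ whose $j$th coordinate is $1$ exactly when $\pi_j(x_U)>7^k/2$. Extend $v$ affinely to $N(\mathcal U)$, and let $p$ be the map from Lemma 1.1.

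The image of $vp$ lies in the union of the convex hulls of all sets of at most $n$ vertices of $[-1,1]^n$. This compact set depends only on $n$ and has empty interior. Compose $vp$ with the radial projection from a fixed interior point of the cube outside this set. We obtain a map
$$f:X\to\partial[-1,1]^n,\qquad\operatorname{Lip}(f)\lesssim1/r.$$
Since $7^k>2L$, this map takes each facet of $\partial X_k$ into the corresponding facet of $[-1,1]^n$. Hence it has degree $\pm1$ on $\partial X_k$.

For an $n$-cube $Q$ of $Y_k^i$, let $\deg Q$ be the degree of $f$ on the subdivided copy of $\partial Q$ in $X$. All these degrees vanish for $i=0$, while the degree is nonzero for $i=k$. Take the least $i$ for which some cube $Q$ has $\deg Q\ne0$. Then $i\ge1$.

On the block $R_i(Q)\cong M_i$, the degree of $f$ is a homomorphism from the group of cellular $(n-1)$-cycles to $\mathbf Z$. By the minimality of $i$ it vanishes on the boundaries of all $n$-cubes. By Proposition 5.1(2), the degree of $f$ on the copy of $S_i$ in $X$ has absolute value at least $T_i$.

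This copy consists of a fixed number of $(n-1)$-cubes with side $7^{i-1}$. Comparing volumes, we get
$$7^{i(n-1)}\le T_i\lesssim(7^i/r)^{n-1}.$$
Hence $r\lesssim1$. Therefore $\operatorname{asdim}X\ge n$, and both dimensions are equal to $n$. ∎

The asymptotic power dimension [KZ] is defined by requiring a polynomial control function. For the space above it equals $n$ for both $X$ and $X\times\mathbf R$. Together with Theorem 4.1 this gives the following.

**Corollary 5.4.** *Morita's formula fails for the asymptotic power dimension. For every $n\ge2$, the smallest possible order of growth of an $n$-dimensional control function for $X\times\mathbf R$, over all metric spaces $X$ with $\operatorname{asdim}X=n$, is exactly $r^n$.*
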